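\documentclass{amsart}
\usepackage{amssymb}
\def\Dscr{{\mathcal D}}
\def\Fscr{{\mathcal F}}
\def\Oscr{{\mathcal O}}
\def\Sscr{{\mathcal S}}
\def\Tscr{{\mathcal T}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Lotimes{\overset{L}{\otimes}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Blowing down without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be the exceptional curve of the blow-up of a surface $X$ at a
smooth point. Van den Bergh showed that $\coh(X)$ is the heart of a
perverse $t$-structure on the left orthogonal of $\Oscr_L(L)$. We give
a short direct proof. It rests on the splitting of vector bundles on
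$\PP^1$, and uses neither Serre duality nor Orlov's blow-up formula.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha:\tilde X\to X$ be the blow-up of a smooth point $p$ on a
surface $X$ over an algebraically closed field $k$. The surface need
not be proper, and it may be singular away from $p$. Write $L$ for the
exceptional curve and put $N=\Oscr_L(L)$. Van den Bergh \cite{VdB}
found a way to rebuild the category $\coh(X)$ of coherent sheaves from
the pair $(\coh(\tilde X),N)$.

His construction takes place in $\Dscr=D^b(\coh(\tilde X))$ and involves
the full subcategories
\begin{align*}
\Sscr&=\{A\in\Dscr\mid \RHom(A,N)=0\},\\
\Tscr&=\{T\in\coh(\tilde X)\mid \Hom(T,N)=0\},\\
\Fscr&=\{F\in\coh(\tilde X)\mid \Hom(T,F)=0\text{ for all }T\in\Tscr\}.
\end{align*}
Tilting at $(\Tscr,\Fscr)$ in the sense of \cite{HRS} gives the
\emph{perverse} $t$-structure
\begin{align*}
\Dscr^p_{\le 0}&=\{A\in\Dscr_{\le 0}\mid H^0(A)\in\Tscr\},\\
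\Dscr^p_{\ge 0}&=\{A\in\Dscr_{\ge -1}\mid H^{-1}(A)\in\Fscr\}.
\end{align*}
We prove his main result \cite[Theorem 1.1]{VdB} in the following
precise form.

\begin{theorem}\label{main}
The pair $(\Sscr\cap\Dscr^p_{\le 0},\,\Sscr\cap\Dscr^p_{\ge 0})$ is a
$t$-structure on $\Sscr$. It is the image of the standard
$t$-structure under an equivalence
$L\alpha^\ast:D^b(\coh(X))\to\Sscr$. In particular $L\alpha^\ast$
identifies $\coh(X)$ with its heart.
\end{theorem}

The proof in \cite{VdB} takes as given the semi-orthogonal decomposition
of $\Dscr$, which goes back to Orlov \cite{Orlov} (see \cite{BS} for a
general version). It shows that $\Sscr$ is stable under perverse
truncation whenever $N$ satisfies four axioms, and checks these axioms
by passing to a smooth compactification and applying Serre duality. A
further argument then identifies the heart. The axiomatic statement
\cite[Theorem 4.1]{VdB} is aimed at non-commutative surfaces; we neither
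use it nor reprove it.

Here everything follows from one fact: \emph{a coherent sheaf with zero
direct image lies in $\Fscr$}. Applied to the top cohomology of the cone
of $L\alpha^\ast R\alpha_\ast A\to A$, it shows that $L\alpha^\ast$ maps
onto $\Sscr$. Applied to $H^{-1}(L\alpha^\ast E)$, it shows that
$L\alpha^\ast$ respects the $t$-structures. So no truncations have to
be constructed in $\Sscr$, since they are pulled back from $X$.

The closest work after \cite{VdB} is that of Bridgeland
\cite[\S3]{Bridgeland} on perverse coherent sheaves, and its
specialization to blow-ups by Nakajima and Yoshioka \cite[\S1]{NY}. For
projective $X$, the fact just quoted is a consequence of
\cite[Lemma 1.7(1)]{NY}, which is proved there with Riemann--Roch and,
again, Serre duality. We obtain it by multiplying with local coordinates
at $p$. This is the familiar device which shows that a simple sheaf
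supported on a fibre is a module over that fibre. Our use of the Leray
spectral sequence is borrowed from \cite[Lemma 3.1]{Bridgeland}; see
also \cite[Lemma 1.2]{NY} and \cite[\S2.3]{BB}. Recently Kuznetsov, Liu
and Perry \cite{KLP} gave a general method for inducing $t$-structures
on semi-orthogonal components. The blow-up appears in
\cite[\S1.2]{KLP} as their simplest example, with Orlov's formula as an
input.

\section{The local form of the blow-up}
This section collects standard facts. As usual we regard $D^b(\coh)$ as
the derived category of complexes of $\Oscr$-modules with bounded
coherent cohomology. We use that $L\alpha^\ast$ is left adjoint to
$R\alpha_\ast$, and the projection formula
$E\Lotimes R\alpha_\ast\Oscr_{\tilde X}\cong R\alpha_\ast L\alpha^\ast E$
\cite[3.2.1, 3.9.4]{Lipman}.

Choose an affine neighbourhood $U=\Spec\Lambda$ of $p$ on which the ideal
of $p$ is generated by a regular sequence $x,y$. Then $V=\alpha^{-1}(U)$
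is the divisor $xv=yu$ in the projective line $\PP^1_\Lambda$ with
coordinates $u,v$, and $\Oscr_V(-L)=\Oscr_V(1)$ \cite[\S IV.2]{EH}. The
curve $L$ is the subscheme $x=y=0$ of $V$. Hence
\begin{equation}\label{N}
L=\PP^1_k,\qquad N=\Oscr_{\PP^1_k}(-1),\qquad R\alpha_\ast N=0.
\end{equation}

\begin{lemma}\label{standard}
Let $E\in D^b(\coh(X))$ and $A\in\Dscr$.
\begin{enumerate}
\item $L\alpha^\ast E\in\Dscr$. If $E$ lies in degrees $\ge 0$ then
$L\alpha^\ast E\in\Dscr_{\ge -1}$.
\item The unit $E\to R\alpha_\ast L\alpha^\ast E$ is an isomorphism.
\item $R\alpha_\ast A\in D^b(\coh(X))$, and $\alpha_\ast H^n(A)$ is a
quotient of $H^n(R\alpha_\ast A)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\alpha$ is an isomorphism away from $p$, we may work over $U$. The
sequence
\[
0\to\Oscr_{\PP^1_\Lambda}(-1)\xrightarrow{xv-yu}\Oscr_{\PP^1_\Lambda}
\to\Oscr_V\to 0
\]
resolves $\Oscr_V$ by two $\Lambda$-flat sheaves. So $L_i\alpha^\ast=0$
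for $i\ge 2$, which gives (1). The same sequence shows that
$R\Gamma(V,\Oscr_V)=\Lambda$, and (2) follows by the projection formula.
Finally $V$ is projective over $U$ and is covered by two affine open
sets, so the sheaves $R^i\alpha_\ast H^j(A)$ are coherent and vanish for
$i\ge 2$. Thus the spectral sequence
$R^i\alpha_\ast H^j(A)\Rightarrow H^{i+j}(R\alpha_\ast A)$ degenerates,
which gives (3).
\end{proof}

\section{The torsion theory}
We need one test for membership in $\Tscr$ and one for membership in
$\Fscr$.

\begin{lemma}\label{key}
Let $A\in\Dscr$ and $n\in\ZZ$.
\begin{enumerate}
\item If $A\in\Sscr\cap\Dscr_{\le n}$ then $H^n(A)\in\Tscr$.
\item If $H^n(R\alpha_\ast A)=0$ then $H^n(A)\in\Fscr$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) we have $\Hom(H^n(A),N)=\Hom(A,N[-n])=0$.

In case (2) put $F=H^n(A)$. Then $\alpha_\ast F=0$ by Lemma
\ref{standard}(3). In particular $F$ is supported on $L$, so $x$ and $y$
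act on $F$ as commuting nilpotent endomorphisms. Suppose that there is a
non-zero map $\phi:T\to F$ with $T\in\Tscr$. Multiplying $\phi$ by a
monomial in $x,y$ of largest degree that does not kill it, we may assume
that $x\phi=y\phi=0$. The image $G$ of $\phi$ is then a non-zero
coherent sheaf on $L=\PP^1_k$, and $\Gamma(G)\subset\Gamma(F)=0$.

Every coherent sheaf on $\PP^1_k$ is a direct sum of line bundles and a
sheaf of finite length (Grothendieck's splitting theorem, see
\cite{HM}). As $G$ has no sections, it is a sum of line bundles
$\Oscr(a)$ with $a\le -1$. Each of these embeds in $N=\Oscr(-1)$. We
obtain a non-zero map $T\twoheadrightarrow G\to N$, contradicting
$T\in\Tscr$.
\end{proof}

\section{Blowing down}
We now prove Theorem \ref{main}, beginning with the equivalence. The
functor $L\alpha^\ast$ is fully faithful by Lemma \ref{standard}(2). It
takes values in $\Sscr$, because \eqref{N} gives
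\[
\RHom(L\alpha^\ast E,N)=\RHom(E,R\alpha_\ast N)=0.
\]
Given $A\in\Sscr$, let $C$ be the cone of the counit
$L\alpha^\ast R\alpha_\ast A\to A$. Then $C\in\Sscr$, and
$R\alpha_\ast C=0$ by Lemma \ref{standard}(2). If $C\ne 0$, then by Lemma
\ref{key} its highest non-zero cohomology sheaf lies in
$\Tscr\cap\Fscr=0$, which is absurd. Hence
$A\cong L\alpha^\ast R\alpha_\ast A$, and
$L\alpha^\ast:D^b(\coh(X))\to\Sscr$ is an equivalence.

This equivalence carries the standard $t$-structure to a $t$-structure
$(\Sscr_{\le 0},\Sscr_{\ge 0})$ on $\Sscr$. Let $A=L\alpha^\ast E$. If $E$
lies in degrees $\le 0$ then so does $A$, and $H^0(A)\in\Tscr$ by Lemma
\ref{key}(1). If $E$ lies in degrees $\ge 0$ then Lemma \ref{standard}
gives $A\in\Dscr_{\ge -1}$ and $H^{-1}(R\alpha_\ast A)=H^{-1}(E)=0$, so
$H^{-1}(A)\in\Fscr$ by Lemma \ref{key}(2). Therefore
\begin{equation}\label{incl}
\Sscr_{\le 0}\subset\Sscr\cap\Dscr^p_{\le 0},\qquad
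\Sscr_{\ge 0}\subset\Sscr\cap\Dscr^p_{\ge 0}.
\end{equation}

The reverse inclusions are formal. For $A\in\Dscr^p_{\le 0}$ and
$B\in\Dscr^p_{\ge 0}[-1]$ we have
\[
\Hom(A,B)=\Hom(H^0(A),H^0(B))=0.
\]
By \eqref{incl}, an object of $\Sscr\cap\Dscr^p_{\le 0}$ is therefore left
orthogonal to $\Sscr_{\ge 1}$, and so lies in $\Sscr_{\le 0}$. Likewise an
object of $\Sscr\cap\Dscr^p_{\ge 0}$ is right orthogonal to
$\Sscr_{\le -1}$, and so lies in $\Sscr_{\ge 0}$. Both inclusions in
\eqref{incl} are thus equalities, and Theorem \ref{main} is proved. \qed

\begin{remark}
The ground field played no role. The same proof applies to any
noetherian scheme $X$ and any closed point $p$ whose local ring is regular
of dimension two, with $k$ standing for the residue field at $p$.
\end{remark}

\end{document}
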